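\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\bar{\ell}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ve}{\varepsilon}

\title{Reputational cheap talk:\\ sharp conditions for influence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who knows her own ability advises a receiver and cares only about appearing able. \citet{vong} shows, under hazard-rate conditions, that her advice is followed if the prior is precise enough and the able type is accurate enough. I drop these conditions, allow any finite message set, and obtain the sharp form of this result. I find the least initial reputation that guarantees influence, given the prior, the able type's error, and a bound on the other type's evidence. At prior $\mu$ and reputation $p$, the largest tolerable error is asymptotically $p(1-\mu)$, and I identify exactly the priors at which it is positive. The restriction on the prior can be removed, whatever the less able type knows, if and only if $p\ge1/4$. I also show that binary messages entail a loss of generality.
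\end{abstract}

\section{Introduction}

Advice matters most when it goes against what the client already believes. This is also when it is hardest to trust. An analyst who calls for selling a favored stock may know something, or she may be gambling on a call that would make her name.

\citet{vong} studies this problem in reputational cheap talk. A sender privately knows whether her type is high or low, observes a signal about a binary state, and reports to a receiver who wants to guess the state. She maximizes her reputation for being the high type once the state is revealed. An equilibrium is influential if the receiver gains from listening. Vong's main theorem is a complementarity: if the prior $\mu$ is close enough to one, and the high type's experiment is close enough to perfect given $\mu$, then communication is influential. Neither threshold is quantified. The theorem assumes two messages, smooth signal distributions with ordered hazard rates, and a low type whose beliefs are bounded.

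In this paper I remove these assumptions and determine the thresholds. My first main result gives the exact initial reputation $p$ that guarantees influence, as a function of the prior, a measure $k$ of the high type's error, and the lowest likelihood ratio $\lo^l$ that the low type can observe. It involves no limit and does not require a nearly perfect high type. It implies the simple sufficient condition
\[
p\ \ge\ k+\min\Big\{\frac14,\ \frac{1-\mu}{\mu\,\lo^l}\Big\},
\]
which contains Vong's theorem with explicit constants.

My second main result fixes an arbitrary experiment for the low type and asks how far from perfect the high type may be. One inequality determines, at every prior, whether this tolerance is positive. As $\mu\to1$ the tolerance is asymptotically $p(1-\mu)$, whatever the low type knows.

My third main result shows when a precise prior is needed at all. If $p\ge1/4$, a sufficiently accurate high type secures influence at every prior and against every low type. If $p<1/4$, this fails at every sufficiently precise prior for some low type. The complementarity is therefore a feature of senders who are unlikely to be able.

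Finally, under Vong's conditions, I characterize when an influential equilibrium exists for any number of messages. A third message can create influence, while further messages cannot. I also strengthen his result on how welfare varies with the prior.

\paragraph{Related literature.}
Senders who know their ability, and their incentive to contradict the prior, appear in \citet{trueman}, \citet{levy}, and \citet[Section 6]{osb}. The closest work is \citet{vong}, from whom I take the model, the question, and the monotonicity argument that makes the equilibrium cutoff unique under hazard-rate conditions. I know of no later quantitative version of his theorem. One of his claims needs qualification: besides the cutoff equilibrium, there are informative equilibria in which reputation never moves (Section~\ref{sec:char}).

\citet{osa} show that two messages suffice when the sender does not know her type and signals are multiplicative linear. \citet{vong} describes the general question as open. Proposition~\ref{prop:regular} answers it in his model. \citet{ho} study a judge who selects one of two speakers. In their benchmark the uninformed speaker replicates the expert's distribution of messages. My main bound also rests on an imitation strategy, used here as a deviation.

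\section{Model}

The sender (she) has type $t\in\{h,l\}$, which is $h$ with probability $p\in(0,1)$. Independently, the state $s\in\{0,1\}$ equals $1$ with probability $\mu\in[\frac12,1)$. Write $\theta:=\mu/(1-\mu)$. The sender observes her type and a signal $L\in(0,\infty)$ with distribution $F(\cdot|t,s)$. Signals are labeled by their likelihood ratios, so $dF(\ell|t,1)=\ell\,dF(\ell|t,0)$ and her posterior odds of state $1$ are $\theta L$. The experiments $F^t:=(F(\cdot|t,s))_s$ are otherwise arbitrary. They may have atoms, be unbounded, and be unordered. Let $\lo^t\in[0,1]$ and $\hi^t\in[1,\infty]$ be the endpoints of the support. The low type is \emph{bounded} if $\lo^l>0$ and $\hi^l<\infty$.

The sender sends a message $m$ from a finite set $M$ with $|M|\ge2$. The receiver (he) then guesses the state, and earns $1$ if he is right and $0$ otherwise. The sender earns her reputation $r(m,s):=\bP[t=h|m,s]$. In an \emph{equilibrium}, $r$ obeys Bayes' rule, the receiver best responds, and each type almost surely sends a message maximizing
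\[
r(m,0)+\theta L\,r(m,1).
\]
Without loss of generality, $r=0$ off path. The receiver's \emph{gain} over his reservation payoff $\mu$ is
\[
(1-\mu)\sum_{m}\max\{\bP[m|0]-\theta\,\bP[m|1],\,0\},
\]
where $\bP[m|s]$ is the probability of $m$ in state $s$.

\begin{definition}
An equilibrium is influential if the receiver's gain is positive.
\end{definition}

Let $d(F^h)$ be the Prokhorov distance from the perfect experiment, maximized over the two states. I metrize $[0,\infty]$ through $\ell\mapsto\ell/(1+\ell)$. Then, for $\delta<\frac12$, $d(F^h)\le\delta$ if and only if
\begin{equation}\label{eq:d}
\bP\big[L>\tfrac{\delta}{1-\delta}\,\big|\,h,0\big]\le\delta
\quad\text{and}\quad
\bP\big[L<\tfrac{1-\delta}{\delta}\,\big|\,h,1\big]\le\delta .
\end{equation}
A symmetric two-signal experiment that errs with probability $\delta$ has distance $\delta$.

\citet{vong} takes $|M|=2$ and $\theta\lo^h<1$, and maintains the following assumption. I use it only where I say so.

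\begin{assumption}\label{as}
Each $F(\cdot|t,s)$ has a continuous density $f(\cdot|t,s)$ on its support $[\lo^t,\hi^t]$. Moreover, $\lo^h<\lo^l<\hi^l<\hi^h$, and for each $s$ and $\ell\in(\lo^l,\hi^l)$,
\[
\frac{f(\ell|l,s)}{F(\ell|l,s)}>\frac{f(\ell|h,s)}{F(\ell|h,s)},\qquad
\frac{f(\ell|l,s)}{1-F(\ell|l,s)}>\frac{f(\ell|h,s)}{1-F(\ell|h,s)}.
\]
\end{assumption}

\section{Informative equilibrium}

\subsection{Characterization}\label{sec:char}

\begin{definition}
An equilibrium is neutral if $r(m,s)=p$ for all $s$ and all $m$ on path. Otherwise it is screening.
\end{definition}

In a screening equilibrium, let $M_0$ be the set of on-path messages with the lowest $r(\cdot,1)$. I call it the \emph{contrarian report}. Let $a_t$ and $b_t$ be the probabilities that type $t$ sends it in states $0$ and $1$, and let
\[
A:=pa_h+(1-p)a_l,\qquad B:=pb_h+(1-p)b_l .
\]

\begin{lemma}\label{lem:structure}
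In a screening equilibrium, every message in $M_0$ earns reputation $r_0=pa_h/A\in(p,1)$ in state $0$ and $r_1=pb_h/B\in(0,p)$ in state $1$. There is a cutoff $\ell\in(0,\infty)$ such that $M_0$ is strictly optimal for $L<\ell$, ties with another message at $L=\ell$, and is not optimal for $L>\ell$. Moreover,
\[
0<a_l<a_h<1,\qquad b_h<b_l,\qquad \lo^h\le\frac{b_h}{a_h}<\frac{b_l}{a_l}\le\ell\le\hi^l,\qquad \lo^l\le\frac{b_l}{a_l}\le1 .
\]
\end{lemma}

All proofs are in the Appendix.

\begin{proposition}\label{prop:exist}
For every $\mu$, $p$, and $M$:
\begin{enumerate}
\item A screening equilibrium exists if and only if $F^l$ does not Blackwell-dominate $F^h$.
\item An influential neutral equilibrium exists if and only if $\theta\max\{\lo^h,\lo^l\}<1$.
\end{enumerate}
\end{proposition}

Part 1 shows that the additional condition for existence in \citet[Proposition 1]{vong} holds automatically under Assumption~\ref{as}. In part 2, both types garble their signals into the same experiment. Messages then reveal something about the state and nothing about the type, so the sender is indifferent among them. Such equilibria are missed by Vong's Lemma 1, whose fourth case infers from constant reputations that messages are independent of the state. I read his results as statements about screening equilibria. Neutral equilibria cannot be influential once $\theta\lo^l\ge1$.

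\subsection{Influentialness}

Under Assumption~\ref{as} the problem can be solved completely. For a candidate cutoff $\ell$, put $a_t=F(\ell|t,0)$ and $b_t=F(\ell|t,1)$. On the set $J$ of cutoffs with $a_h>a_l>0$ and $b_h<b_l<1$, define
\[
\Theta(\ell):=\frac{(a_h-a_l)\,B(1-B)}{\ell\,(b_l-b_h)\,A(1-A)} .
\]

\begin{proposition}\label{prop:regular}
Suppose that Assumption~\ref{as} holds.
\begin{enumerate}
\item $\Theta$ is a decreasing bijection from the interval $J$ onto $(0,\infty)$. For any $M$, every screening equilibrium has cutoff $\Theta^{-1}(\theta)$ and exactly two on-path reputation pairs.
\item An influential equilibrium exists if and only if $\theta\lo^l<1$ or $\rho\,\theta B<A$ at this cutoff. Here $\rho=1$ if $|M|=2$, and $\rho=\max_t\lo^ta_t/b_t<1$ if $|M|\ge3$.
\item If $\theta B<A$ at some prior with $\theta\lo^l\ge1$, then at some higher prior an influential equilibrium exists with three messages but not with two.
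\end{enumerate}
\end{proposition}

Two messages thus suffice to describe reputations, but not decisions. The contrarian report can be split into a strong and a weak version that earn the same reputation, and the receiver may follow the strong version even when he would ignore the pooled report. The hypothesis of part 3 holds whenever the high type is accurate enough, by Corollary~\ref{cor} below.

\section{Complementarity}

I first measure the high type's error. Let $\hat\ell\in[1,\infty]$ be the smallest number such that $\bP[L\le\ell|h,0]\le\bP[L<\ell|l,0]$ for all finite $\ell>\hat\ell$. Then $\hat\ell\le\hi^l$. Define
\[
k_F:=\theta\,\frac{F(\hat\ell|h,1)}{F(\hat\ell|h,0)} .
\]
These are the odds of state $1$ given that the high type's signal is at most $\hat\ell$.\footnote{For example, suppose $\log L$ is normal with variance $\sigma_t^2$ and $\sigma_h>\sigma_l$, which violates Assumption~\ref{as}. Then $\log\hat\ell=\sigma_h\sigma_l/2$ and $k_F=\theta\,\Phi(\frac{\sigma_l-\sigma_h}2)/\Phi(\frac{\sigma_l+\sigma_h}2)$.} For $k\in[0,1)$ and $\lambda\in[0,1]$, let
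\[
\varphi(k,y):=\frac{y-1}{y-k}\,\min\Big\{1,\frac{1+ky}{y+1/\theta}\Big\},
\qquad
\bar p(\theta,k,\lambda):=\max_{\max\{1,\theta\lambda\}\le y\le\theta}\varphi(k,y).
\]

\begin{theorem}[Sharp condition for influence]\label{thm:frontier}
Fix any $\mu$ and $M$.
\begin{enumerate}
\item If $k_F<1$ and $p\ge\bar p(\theta,k_F,\lo^l)$, then an influential equilibrium exists and every screening equilibrium is influential.
\item Let $k\in(0,1)$, $\lambda\in[0,1]$, and $p<\bar p(\theta,k,\lambda)$. Then there are experiments with $k_F=k$ and $\lo^l\ge\lambda$, with $F^h$ Blackwell-dominating $F^l$, for which no equilibrium is influential.
\end{enumerate}
\end{theorem}

For intuition, suppose that the high type never errs, that $\theta$ is large, and that the low type's contrarian reports come with average odds $y$. The receiver ignores the report only if enough of it comes from the low type, which requires $r_0\le1-1/y$. The low type sends it only if it beats conforming, which requires $r_0\ge py$. Together these give $p\le r_0(1-r_0)\le\frac14$. They also give $p\le1/y$, and a precise prior makes $y$ large. The first bound shows how reputation secures influence, and the second shows how the prior does.

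\begin{corollary}\label{cor}
We have $\bar p(\theta,k,\lambda)\le k+\min\{\frac14,\frac1{\theta\lambda}\}$. Screening equilibria exist, and all of them are influential, if
\[
d(F^h)<\frac1{1+\hi^l}\qquad\text{and}\qquad
d(F^h)\le(1-\mu)\Big(p-\min\Big\{\frac14,\frac1{\theta\lo^l}\Big\}\Big).
\]
\end{corollary}

For a bounded low type, both bounds are positive whenever $\mu>1/(1+p\lo^l)$. This recovers Theorem 1 of \citet{vong}.

I next hold the low type's experiment fixed and find the best thresholds for it.

\begin{definition}
The tolerance $\delta^*(\mu,p,F^l)$ is the supremum of the $\delta\ge0$ such that an influential screening equilibrium exists for every $F^h$ with $d(F^h)<\delta$.
\end{definition}

Vong's theorem says that, under his assumptions, the tolerance is positive for $\mu$ near one. To describe the whole range, let the low type report $0$ below a cutoff $\ell$, possibly randomizing at $\ell$. Let $a$ and $b$ be the resulting probabilities of this report in the two states. Against a perfect high type, $A=p+(1-p)a$ and $B=(1-p)b$. As $(\ell,a,b)$ increases, $\theta\ell A+B$ rises continuously and strictly from $0$ to $\infty$. Let $(\ell^*,a^*,b^*,A^*,B^*)$ be the unique point at which
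\begin{equation}\label{eq:star}
\theta\ell^*A^*+B^*=1 .
\end{equation}

\begin{theorem}[Complementarity]\label{thm:tolerance}
Fix any $p$, $F^l$, and $M$.
\begin{enumerate}
\item For each $\mu$, $\delta^*(\mu,p,F^l)>0$ if and only if $A^*>\theta B^*$.
\item As $\mu\to1$, $\delta^*(\mu,p,F^l)/(1-\mu)\to p$. More precisely, for any $\kappa,\eta>0$, the following hold for all $\mu$ close enough to one.
\begin{enumerate}
\item If $\kappa<p$, every $F^h$ with $d(F^h)\le\kappa(1-\mu)$ admits a screening equilibrium with gain at least $(p-\kappa-\eta)(1-\mu)$.
\item If $F^h$ is the symmetric two-signal experiment with error $\kappa(1-\mu)$, no screening equilibrium has gain above $\max\{p-\kappa+\eta,0\}(1-\mu)$.
\end{enumerate}
\end{enumerate}
If $\hi^l<\infty$, the two statements about $\delta^*$ remain true when its definition also requires every screening equilibrium to be influential.
\end{theorem}

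The constant $p$ has a simple explanation. At a precise prior, a wrong contrarian report is punished just enough to deter most of the low type's gambles. She then issues wrong reports about as often as the high type does. A contrarian report is wrong with probability about $d(F^h)$ in the worst case, and right with probability about $p(1-\mu)$. The receiver compares these two numbers.

The sharpness of these results does not come from my larger class of experiments. With a bounded low type and two messages, each counterexample survives a small perturbation that satisfies Vong's assumptions (Appendix~\ref{app:smooth}).

\section{Allocative efficiency}

In this section, suppose that Assumption~\ref{as} holds and $|M|=2$. Let $U(\mu)$ be the receiver's payoff in the screening equilibrium. \citet[Theorem 2]{vong} signs the slope of $U$ at a given prior, for a high type whose required accuracy depends on that prior. The next result removes this dependence and locates the dip. Let $\ell^\circ$ solve $F(\ell^\circ|l,0)+F(\ell^\circ|l,1)=1$, and put $\mu^\circ:=1/(1+\ell^\circ)$.

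\begin{proposition}\label{prop:welfare}
Fix $p$ and $F^l$.
\begin{enumerate}
\item If $F(\ell|t,0)=1-F(1/\ell|t,1)$ for all $t$ and $\ell$, then $U$ is strictly increasing on $[\frac12,1)$.
\item For each $\eta>0$ there is $\delta>0$ such that, if $d(F^h)<\delta$, then $U$ is strictly decreasing on $[\frac12,\mu^\circ-\eta]$ and strictly increasing on $[\mu^\circ+\eta,1)\cap[\frac12,1)$.
\end{enumerate}
\end{proposition}

With symmetric experiments, then, the high type need not be nearly perfect. In general, the limiting location of the dip does not depend on $p$.

\section{Reputation and prior information}

I return to arbitrary experiments and ask when reputation alone suffices. Direct maximization gives
\[
p^*(\mu):=\bar p(\theta,0,0)=\max_{1\le y\le\theta}\frac{y-1}{y(y+1/\theta)}=
\begin{cases}
\dfrac{\mu}{(1+\sqrt\mu)^2},&\text{if }\theta\ge1+1/\sqrt\mu,\\[1em]
\dfrac{\theta-1}{\theta^2+1},&\text{otherwise.}
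\end{cases}
\]
This function increases strictly from $0$ at $\mu=\frac12$ toward $\frac14$ as $\mu\to1$.

\begin{theorem}[The one-quarter threshold]\label{thm:quarter}
Fix any $M$.
\begin{enumerate}
\item $\delta^*(\mu,p,F^l)>0$ for every $F^l$ if and only if $p>p^*(\mu)$. If $p\le p^*(\mu)$, there are a bounded low type and high types arbitrarily close to perfect for which no equilibrium is influential.
\item $\delta^*(\mu,p,F^l)>0$ for every $\mu$ and every $F^l$ if and only if $p\ge\frac14$.
\item If $p>\frac14$ and $d(F^h)\le\min\{(p-\frac14)(1-\mu),\,(1-p)/6\}$, then an influential equilibrium exists for every $F^l$.
\end{enumerate}
\end{theorem}

For $p\ge\frac14$, Vong's threshold on the prior can be taken to be $\frac12$. For $p<\frac14$, it cannot be chosen independently of the low type: at any precise prior, a low type whose strongest evidence only just fails to overturn that prior can destroy influence. Part 3 gives a condition that does not mention the low type at all. The equilibrium it provides may be neutral.

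\section{Concluding comments}

\paragraph{Many types.}
Suppose the sender knows her type $t$, which has any distribution and is worth $v(t)\in[0,1]$ to the market, with $0<\bE v<1$. Attach to her an unobserved label that is $h$ with probability $v(t)$. Her expected value is then the posterior probability of this label. Let $p=\bE v$, and let $F^h$ and $F^l$ be the mixtures of the types' experiments with weights proportional to $v$ and $1-v$. Best replies depend only on $L$, and the distribution of $t$ given the label and $L$ does not depend on $s$. So each equilibrium induces a two-type equilibrium with the same reputations and gain. Conversely, the screening equilibria that I construct use one rule for all types. The sufficient conditions for influential screening equilibria therefore apply to any number of types.

\paragraph{What remains open.}
Theorem~\ref{thm:tolerance} gives the sign of the tolerance at each prior and its asymptotic size, but not a closed form at a given prior. Theorem~\ref{thm:frontier} is sharp over classes of experiments. For a single pair of experiments, I have a necessary and sufficient condition only under Assumption~\ref{as}. I do not treat infinite message sets or signals that reveal the state.

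\appendix
\section{Omitted details}

\subsection{Cutoff rules}

Under the \emph{rule} $(\ell,x)\in(0,\infty)\times[0,1]$, both types report $0$ if $L<\ell$, report $1$ if $L>\ell$, and report $0$ with probability $x$ if $L=\ell$. Define $a_t,b_t,A,B$ as before. Order rules lexicographically and parametrize them by $\ell+a_h+a_l\in(0,\infty)$. Then $\ell$, $a_t$, and $b_t$ are continuous and nondecreasing in the parameter. Put
\[
G:=\ell(a_h-a_l)+(b_l-b_h)=\int_0^\ell\big[F(u|h,0)-F(u|l,0)\big]\,du .
\]
By \citet{blackwell}, $F^l$ dominates $F^h$ if and only if $G\le0$ for all $\ell$.

No signal reveals the state, so $A,B\in(0,1)$ wherever $G>0$. There the advantage of report $1$ at signal $\ell$ is the continuous function
\begin{align*}
\Psi&:=\theta\ell\,[r(1,1)-r(0,1)]-[r(0,0)-r(1,0)]\\
&=p(1-p)\Big[\frac{\theta\ell(b_l-b_h)}{B(1-B)}-\frac{a_h-a_l}{A(1-A)}\Big].
\end{align*}
The equation $\Psi=0$ can be written as
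\begin{equation}\label{eq:indiff}
\theta\ell A\Big(1-\frac{b_h}B\Big)=(1-B)\Big(1-\frac{1-a_h}{1-A}\Big).
\end{equation}
If $\Psi\le0$, dropping the term $r(1,0)$ gives
\begin{equation}\label{eq:IC}
\theta\ell\Big(1-\frac{b_h}B\Big)\le(1-B)\frac{a_h}A<\frac1p .
\end{equation}
Inequality \eqref{eq:IC} also holds at the cutoff of every screening equilibrium, for any $M$. Indeed, the messages outside $M_0$ have average reputation $p(1-b_h)/(1-B)$ in state $1$. By Lemma~\ref{lem:structure}, $r_0+\theta\ell r_1\ge\theta\ell p(1-b_h)/(1-B)$, which rearranges to \eqref{eq:IC}.

Lemma~\ref{lem:structure} and Lemma~\ref{lem:ascent} below hold for every $\theta>0$, so they may be applied with the states exchanged. This exchange replaces $(L,\theta,G,\Psi)$ by $(1/L,\,1/\theta,\,G/\ell,\,-\Psi/(\theta\ell))$.

\subsection{Smoothing the counterexamples}\label{app:smooth}

Consider the counterexamples below in which the low type is bounded. In each, the high type has two signals, one on either side of $[\lo^l,\hi^l]$, and every screening equilibrium has $A<\theta B$.

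Approximate $F(\cdot|l,0)$ weakly by mean-one distributions with continuous densities $f_n$, positive in the interior of intervals that converge to $[\lo^l,\hi^l]$. If it already has such a density, leave it unchanged. Give the high type the state-$0$ density $f_n/n$ on the same interval. Extend it continuously and positively to a fixed larger compact interval in $(0,\infty)$ that reaches below $1/\theta$. Concentrate the remaining mass near her two signals, with weights chosen so that the mean is one. On the low type's support the ratio of the densities is $1/n$, while the ratios of both tails exceed $1/n$. So Assumption~\ref{as} holds, and $d(F^h)$ and $k_F$ converge to their original values.

Suppose the two-message screening equilibria of these pairs were influential for infinitely many $n$. A subsequence of $(\ell,a_t,b_t)$ would converge to a rule for the original pair that satisfies \eqref{eq:indiff}, has $\ell\in[\lo^l,\hi^l]$, and has $A\ge\theta B$. At such a cutoff $G>0$, so the limit is a screening equilibrium. This is a contradiction.

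\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:structure}}

A message on path in one state is on path in both. It is sent by the high type, since otherwise it would earn zero while her messages earn more. Each on-path message is optimal at some signal in $(0,\infty)$. Hence, among on-path messages, a higher $r(\cdot,1)$ goes with a lower $r(\cdot,0)$, and a tie in one coordinate is a tie in both.

In each state $r(\cdot,s)$ has mean $p$, and it is not constant. So the messages in $M_0$ share a pair $(r_0,r_1)$ with $0<r_1<p<r_0$. Bayes' rule gives the formulas for $r_0$ and $r_1$. Thus $a_h>a_l$ and $b_l>b_h>0$, so $a_l>0$ and $r_0<1$. The high type also sends the other on-path messages, so $a_h<1$.

The cutoff is the minimum of $(r_0-r(m,0))/(\theta(r(m,1)-r_1))$ over on-path $m\notin M_0$. Since $a_l<1$, we have $\ell\le\hi^l$. Finally, $b_t/a_t$ is the state-$0$ mean of $L$ over a lower tail ending at $\ell$, so it lies in $[\lo^t,\min\{\ell,1\}]$. \qed

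\subsection{Proof of Proposition~\ref{prop:exist}}

I use two lemmas.

\begin{lemma}\label{lem:ascent}
If $G>0$ and $\Psi\le0$ at a rule $z_0$, then some rule $z\ge z_0$ is a screening equilibrium, and \eqref{eq:IC} holds at every rule in $[z_0,z]$.
\end{lemma}

\begin{proof}
Wherever $G>0$ and $\Psi\le0$, we have $a_h>a_l$. Otherwise $G>0$ would force $b_l>b_h$ and hence $\Psi>0$. Let $z$ be the supremum of the rules $z'\ge z_0$ such that $G>0$ and $\Psi<0$ on $[z_0,z')$. By its integral form, $G$ is nondecreasing on $[z_0,z)$.

As $\ell\to\infty$, $\ell(1-a_t)\le1-b_t\to0$, so $G\to0$. Hence $z$ is finite. By continuity, $G>0$ and $\Psi=0$ at $z$, so $a_h>a_l$ and $b_l>b_h$ there. The advantage of report $1$ is then strictly increasing in $L$ and vanishes at the cutoff. So $z$ is a screening equilibrium.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $E=\{L<\ell\}$, with $\ell\le\infty$, have probabilities $a>0$ and $b$ for type $t$ in states $0$ and $1$. If $\lo^t<\gamma<b/a$, then for all small $\ve>0$ she can send a message only on $E$, with probabilities $\ve a$ and $\ve a\gamma$ in the two states.
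\end{lemma}

\begin{proof}
The event $\{L<\gamma\}\subseteq E$ has positive probability and likelihood ratio below $\gamma$, while $E$ has likelihood ratio above $\gamma$. A positive combination of their indicators has likelihood ratio $\gamma$. Scale it down.
\end{proof}

\emph{Part 1.} If $F^l$ does not dominate $F^h$, take a rule with $G>0$. Apply Lemma~\ref{lem:ascent}, after exchanging the states if $\Psi>0$. If $F^l$ dominates $F^h$, the low type can imitate the high type, so $\bE[r|l]\ge\bE[r|h]$ in equilibrium. But in a screening equilibrium $\bE[r|h]=\bE[r^2]/p>p>\bE[r|l]$.

\emph{Part 2.} In a neutral equilibrium each message has the same likelihood ratio for both types, and this ratio is at least $\max_t\lo^t$. Conversely, take $\gamma\in(\max_t\lo^t,1/\theta)$. By Lemma~\ref{lem:thin} with $\ell=\infty$, both types can send one message with probabilities $\ve$ and $\ve\gamma$, and a second message otherwise. Then $r=p$ on path, so this is an equilibrium. It is influential because $\theta\gamma<1$. \qed

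\subsection{Proof of Proposition~\ref{prop:regular}}

\emph{Part 1.} On $(\lo^l,\hi^l)$, Assumption~\ref{as} makes $F(\cdot|h,s)/F(\cdot|l,s)$ strictly decreasing and $(1-F(\cdot|h,s))/(1-F(\cdot|l,s))$ strictly increasing. Hence, along rules, $r(0,0)-r(1,0)$ strictly decreases and $r(1,1)-r(0,1)$ strictly increases. The set $J$ is the open interval on which both are positive, and $\ell\,\Theta(\ell)$ is their ratio. So $\ell\,\Theta(\ell)$ and $\Theta(\ell)$ are continuous and strictly decreasing. Since $G>0$ at $\ell=\lo^l$, an equilibrium rule exists for every $\theta>0$, and $\Theta$ is onto.

Take a screening equilibrium with cutoff $\ell$. By Lemma~\ref{lem:structure} with the states exchanged, the messages with the highest $r(\cdot,1)$ share one reputation pair and are sent exactly above some $\ell'\ge\ell$. Both cutoffs lie in $(\lo^l,\hi^l)$. Messages sent on $(\ell,\ell')$ have $r(\cdot,1)>r_1$, so $F(\cdot|h,1)/F(\cdot|l,1)$ is at least as high at $\ell'$ as at $\ell$. Hence $\ell'=\ell$. There are thus two reputation pairs, and indifference gives $\theta=\Theta(\ell)$.

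\emph{Part 2.} If $\theta\lo^l<1$, use Proposition~\ref{prop:exist}. Otherwise neutral equilibria are not influential, and in a screening equilibrium every message outside $M_0$ leaves odds above $\theta\ell>1$. If $|M|=2$, the condition is therefore $\theta B<A$.

Let $|M|\ge3$. A message has reputation pair $(r_0,r_1)$ exactly when type $t$ sends it with probabilities $\ve a_t$ and $\ve\rho'b_t$, for some $\ve,\rho'>0$ independent of $t$. It then leaves odds $\rho'\theta B/A$. Feasibility requires $\rho'b_t/a_t\ge\lo^t$ for both types, that is, $\rho'\ge\rho$. This proves necessity. Also $\rho<1$, because signals are atomless.

If $\rho\theta B<A$, choose $\rho'\in(\rho,1)$ with $\rho'\theta B<A$. Lemma~\ref{lem:thin}, with $\gamma=\rho'b_t/a_t$, splits such a message off report $0$. The remainder of report $0$ keeps the pair $(r_0,r_1)$. Incentives are unchanged, and the new message is influential.

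\emph{Part 3.} The ratio $\theta B/A$ is continuous in $\theta$. It tends to infinity, because $B\ge pF(\lo^l|h,1)>0$. So it equals one at some higher prior, where part 2 applies. \qed

\subsection{Proof of Theorem~\ref{thm:frontier}}

\begin{lemma}\label{lem:key}
In a screening equilibrium that is not influential, let $k=\theta b_h/a_h$ and $y=\theta b_l/a_l$. If $k<1$, then $\max\{1,\theta\lo^l\}\le y\le\theta$ and $p<\varphi(k,y)$.
\end{lemma}

\begin{proof}
We have $\theta\bP[m|1]\ge\bP[m|0]$ for all $m$. Summing over $M_0$ gives
\[
1\le\frac{\theta B}A=r_0k+(1-r_0)y .
\]
Hence $y>1$ and $r_0\le(y-1)/(y-k)$. Also $r_1=pb_h/B\le p\theta b_h/A=kr_0$. By Lemma~\ref{lem:structure}, $\theta\lo^l\le y\le\theta$, and so $\theta>1$.

Since $y\le\theta\ell$, the report $M_0$ is optimal at odds $y$. In particular, it is at least as good as drawing a message from $\bP[\cdot|1]$. Therefore
\[
r_0(1+ky)\ \ge\ r_0+yr_1\ \ge\ \sum_m\bP[m|1]\,r(m,0)+y\sum_m\bP[m|1]\,r(m,1)\ >\ \frac p\theta+yp .
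\]
The last step uses $\sum_m\bP[m|s]r(m,s)=p$ and $\bP[m|1]\ge\bP[m|0]/\theta$. It is strict because $\theta>1$ makes the latter inequality strict for some on-path $m$, and $r>0$ on path. Combining this with $p<r_0\le(y-1)/(y-k)$ gives $p<\varphi(k,y)$.
\end{proof}

\begin{lemma}\label{lem:binary}
Suppose the high type has two signals. In every screening equilibrium she sends $M_0$ exactly at the lower signal, \eqref{eq:indiff} holds, and the gain is $(1-\mu)\max\{A-\theta B,0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}, $\ell>\lo^h$, so she sends only $M_0$ at the lower signal. With the states exchanged, the same lemma shows that at the higher signal she sends only messages with the highest $r(\cdot,1)$. She sends every on-path message, so there are just two reputation pairs, and \eqref{eq:indiff} follows. The likelihood ratio of any message $m$ is
\[
\frac{\bP[m|1]}{\bP[m|0]}=\frac{\bP[m|h,1]}{\bP[m|h,0]}\cdot\frac{r(m,0)}{r(m,1)},
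\]
which is constant within each of the two groups. It therefore equals $B/A$ on $M_0$ and $(1-B)/(1-A)\ge1$ elsewhere.
\end{proof}

\emph{Part 1.} At the cutoff of a screening equilibrium, $\bP[L\le\ell|h,0]\ge a_h>a_l\ge\bP[L<\ell|l,0]$. So $\ell\le\hat\ell$. The mean of a lower tail increases with the tail, so $\theta b_h/a_h\le k_F$. Since $\varphi$ increases in $k$, Lemma~\ref{lem:key} shows that the equilibrium is influential.

If there is no screening equilibrium, then $F^l$ dominates $F^h$. In that case $\theta\lo^l\le\theta\lo^h\le k_F<1$, and Proposition~\ref{prop:exist} gives an influential neutral equilibrium.

\emph{Part 2.} Take $y$ attaining the maximum in $\bar p$. Then $y>1$. Put $\alpha:=p(y-k)/(y-1)>p$. The inequality $p<\varphi(k,y)$ says that
\begin{equation}\label{eq:alpha}
\alpha<1\qquad\text{and}\qquad y(\alpha-k)<1-\alpha/\theta .
\end{equation}
If $y=\theta$, let the low type be uninformed, so that $L=1$. Otherwise give her two signals, of which the lower is $y/\theta$ and has state-$0$ probability in $(\frac{\alpha-p}{1-p},1)$. Give the high type two signals, of which the lower is $k/\theta$ and has state-$0$ probability $1-\ve$. In each case the higher signal is determined by $\bE[L|t,0]=1$. For small $\ve$ the high type's signals surround the low type's. So $F^h$ dominates $F^l$ and $k_F=k$. Neutral equilibria are not influential, because $\theta\lo^l=y>1$.

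Suppose a screening equilibrium has $A\ge\theta B$. By Lemma~\ref{lem:binary}, $a_h=1-\ve$ and $\theta b_h=k(1-\ve)$. Since $\theta b_l\ge ya_l$,
\[
(1-p)a_l\le\frac{pa_h(1-k)}{y-1}<\alpha-p .
\]
So the low type mixes at her lowest signal, $\theta\ell=y$, and $\theta B\le A<\alpha$. For $\ve<1-\alpha$, \eqref{eq:indiff} then implies
\[
y\big(\alpha-k(1-\ve)\big)>\Big(1-\frac\alpha\theta\Big)\Big(1-\frac\ve{1-\alpha}\Big).
\]
This contradicts \eqref{eq:alpha} when $\ve$ is small. Hence $A<\theta B$, and the gain is zero by Lemma~\ref{lem:binary}. \qed

\subsection{Proof of Corollary~\ref{cor}}

For $y\ge1$, $\varphi(k,y)\le\frac{(y-1)(1+ky)}{(y-k)y}\le k+\frac1y$. Also,
\[
k+\frac14-\frac{(y-1)(1+ky)}{(y-k)y}=\frac{(y-2)^2+ky(3-4k)}{4y(y-k)},
\]
which is nonnegative for $k\le\frac34$. For $k>\frac34$, use $\varphi\le1$. Thus
\begin{equation}\label{eq:phi}
\varphi(k,y)\le k+\min\{\tfrac14,\tfrac1y\},
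\end{equation}
which proves the first claim. Next, note that
\begin{equation}\label{eq:kappa}
\delta\le\kappa(1-\mu)\ \text{ and }\ \kappa\le1\quad\Longrightarrow\quad\frac{\theta\delta}{1-\delta}\le\kappa .
\end{equation}
Let $\delta=d(F^h)$. The first hypothesis gives $\frac\delta{1-\delta}<1\le\hat\ell\le\hi^l<\frac{1-\delta}\delta$. By \eqref{eq:d}, $k_F\le\theta\delta/(1-\delta)$. By the second hypothesis and \eqref{eq:kappa}, Theorem~\ref{thm:frontier} applies. Finally, \eqref{eq:d} gives $\hi^h>\hi^l$, so $F^l$ does not dominate $F^h$ and a screening equilibrium exists. \qed

\subsection{Proof of Theorem~\ref{thm:tolerance}}

A screening equilibrium with $\theta\ell<1$ is influential, because $B\le\ell A$. Also, every cutoff is at most $\hi^l$. The arguments below cover all screening equilibria with cutoff in $[1/\theta,C]$, for any fixed $C$. They therefore prove the last sentence of the theorem as well.

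\emph{Part 1.} Along the low type's rules, $b$ is a convex function of $a$, with $\ell$ as a subgradient. So $g(a):=p+(1-p)(a-\theta b(a))$ is concave, with $g(0)>0$ and $g(a^*)=A^*-\theta B^*$.

Suppose $g(a^*)>0$, and consider any sequence with $d(F^h)\to0$. Then $a_h\to1$ and $b_h\to0$, uniformly for cutoffs in compact subsets of $(0,\infty)$. At the rule $(p/(2\theta),0)$ we have $a_l<1$, so $G\to\ell(1-a_l)+b_l>0$ and $r(1,0)\to0$. Hence $\limsup\Psi\le p/2-p<0$. At the rule $(2/p,0)$ we have $b_l>0$, so the left side of \eqref{eq:IC} tends to $2\theta/p$ and \eqref{eq:IC} eventually fails. By Lemma~\ref{lem:ascent}, there is eventually a screening equilibrium with cutoff at most $2/p$.

Now suppose that, along a subsequence, there are noninfluential screening equilibria with cutoffs in $[1/\theta,C]$. Pass to a limit $(\ell,a,b)$, which is a rule for the low type. In the limit $A=p+(1-p)a$, $B=(1-p)b$, and $A\le\theta B$. So $g(a)\le0$ and $B>0$. The limit of \eqref{eq:IC} is $\theta\ell A+B\le1$, so $a\le a^*$. But $g>0$ on $[0,a^*]$ by concavity, a contradiction. Thus $\delta^*>0$.

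Suppose instead $g(a^*)\le0$. Then $B^*>0$. Also $A^*<1$, since $a^*=1$ would give $\ell^*\ge1$ and violate \eqref{eq:star}. Give the high type two signals, of which the lower has probabilities $1-(1-A^*)\eta$ and $B^*\eta$ in states $0$ and $1$. Then $d(F^h)\to0$ as $\eta\to0$.

If a screening equilibrium had $A\ge\theta B$, then $g(a_l)>0$, so $a_l<a^*$ by concavity. It would follow that $\ell\le\ell^*$, $A<A^*$, and $B\le A/\theta<B^*$. By Lemma~\ref{lem:binary}, \eqref{eq:indiff} holds. Its left side would be below $\theta\ell^*A^*(1-\eta)$ and its right side above $(1-B^*)(1-\eta)$. These bounds are equal by \eqref{eq:star}, a contradiction. So $A<\theta B$, no screening equilibrium is influential, and $\delta^*=0$.

\emph{Part 2(a).} Let $\delta=\kappa(1-\mu)$ and fix $C\ge1$. For $\mu$ near one, \eqref{eq:d} and \eqref{eq:kappa} give $a_h\ge1-\delta$ and $\theta b_h\le\kappa$ at all cutoffs in $[1/\theta,C]$. The limits below are taken as $\mu\to1$ and are uniform in $F^h$.

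At the rule $(1/\theta,0)$ we have $a_l\to0$ and $B\to0$. So $\theta G\ge a_h-\theta b_h-a_l$ is eventually positive. Moreover $r(0,0)\to1$, $r(1,0)\to0$, and $r(1,1)\to p$, so $\limsup\Psi\le p-1<0$. At the rule $(1,1)$, $b_l$ is a positive constant, so \eqref{eq:IC} eventually fails. By Lemma~\ref{lem:ascent}, there is a screening equilibrium with cutoff in $[1/\theta,1]$.

Take any screening equilibrium with cutoff in $[1/\theta,C]$, and suppose $\theta B\ge\kappa+\eta/2$. Then \eqref{eq:IC} gives $\theta\ell<Y:=(2\kappa+\eta)/(p\eta)$. Hence
\[
\theta B<\theta b_l\le\theta\ell a_l\le Y\,F(Y/\theta\,|\,l,0)\to0,
\]
a contradiction for $\mu$ near one. Therefore $A-\theta B>p(1-\delta)-\kappa-\eta/2\ge p-\kappa-\eta$ for $\mu$ near one. The gain is at least $(1-\mu)(A-\theta B)$.

\emph{Part 2(b).} By Lemma~\ref{lem:binary}, $b_h=\kappa(1-\mu)$, and it suffices to bound $A-\theta B$ when $A\ge\theta B$. In that case $b_l\le1/((1-p)\theta)$, so
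\[
a_l\le F(\theta^{-1/2}|l,0)+\theta^{1/2}b_l\to0 .
\]
Since $B>b_h$, we get $A-\theta B\le p+a_l-\kappa\mu<p-\kappa+\eta$ for $\mu$ near one.

Taking $\eta<|p-\kappa|$ in (a) and (b) shows that $\delta^*/(1-\mu)\to p$. \qed

\subsection{Proof of Proposition~\ref{prop:welfare}}

Let $W(\mu,\ell):=(1-\mu)A+\mu(1-B)$. Then $U=\max\{W,\mu\}$ at the equilibrium cutoff. We have $\partial_\mu W=1-A-B$, and on $J$ the derivative $\partial_\ell W$ has the sign of $1-\theta\ell$. By the proof of Proposition~\ref{prop:regular}, as $\theta$ rises through $(0,\infty)$, the cutoff $\ell$ falls, $\theta\ell$ rises, and $A+B$ falls. Let $\mu<\mu'$ have cutoffs $\ell>\ell'$.

If $\theta\ell\ge1$ and $A+B\le1$ at some prior $\mu_0\le\mu$, then $W(\mu',\ell')>W(\mu',\ell)\ge W(\mu,\ell)$. So $U$ strictly increases above $\mu_0$. If the reverse weak inequalities hold at some $\mu_0\ge\mu'$, then $W(\mu,\ell)>W(\mu,\ell')\ge W(\mu',\ell')$. Both equilibria are then influential, so $U$ strictly decreases below $\mu_0$.

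\emph{Part 1.} At $\theta=1$, symmetry and uniqueness give $\ell=1$, and so $A+B=1$. Take $\mu_0=\frac12$.

\emph{Part 2.} Fix $\ell\in(\lo^l,\hi^l)$. As $d(F^h)\to0$, eventually $\ell\in J$. Moreover $A+B-1\to(1-p)(a_l+b_l-1)$, and
\[
\ell\,\Theta(\ell)\to\frac{1-(1-p)b_l}{p+(1-p)a_l}.
\]
For $\ell<\ell^\circ$ the first limit is negative and the second exceeds one. For $\ell>\ell^\circ$ the reverse holds. The limit of $\Theta(\ell)$ approaches $1/\ell^\circ$ as $\ell\to\ell^\circ$. Fix one cutoff close to $\ell^\circ$ on each side, and take as $\mu_0$ the prior with odds $\Theta(\ell)$ in each case. For small $d(F^h)$ both priors are within $\eta$ of $\mu^\circ$. \qed

\subsection{Proof of Theorem~\ref{thm:quarter}}

\emph{Parts 1 and 2.} Suppose $\delta^*=0$, so that $A^*\le\theta B^*$ by Theorem~\ref{thm:tolerance}. Put $y:=\theta b^*/a^*\le\min\{\theta,\theta\ell^*\}$. Then $A^*\le y(A^*-p)$, so $y>1$ and $A^*\ge py/(y-1)$. By \eqref{eq:star}, $1\ge A^*(y+1/\theta)$. Hence $p\le(y-1)/(y(y+1/\theta))\le p^*(\mu)$.

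Conversely, let $p\le p^*(\mu)$, and let $y>1$ attain the maximum. Put
\[
A:=\frac{py}{y-1}\le\frac1{y+1/\theta}<1,\qquad a:=\frac{A-p}{1-p}.
\]
Give the low type at most two signals, of which the lowest is $y/\theta$ and has state-$0$ probability above $a$. Consider her rule $(\ell,a,b)=(y/\theta,\,a,\,ya/\theta)$. It has $\theta B=y(A-p)=A$ and $\theta\ell A+B=A(y+1/\theta)\le1$. So $g(a)=0$ and $a\le a^*$, and concavity gives $g(a^*)\le0$.

By Theorem~\ref{thm:tolerance}, there are high types arbitrarily close to perfect for which no screening equilibrium is influential. No neutral equilibrium is influential either, since $\theta\lo^l=y>1$. Part 2 follows because $p^*(\mu)<\frac14$ and $p^*(\mu)\to\frac14$.

\emph{Part 3.} Let $\kappa=p-\frac14$ and $\delta=d(F^h)$. By \eqref{eq:d} and \eqref{eq:kappa}, $\theta\lo^h\le\theta\delta/(1-\delta)\le\kappa<1$. If $\theta\lo^l<1$, Proposition~\ref{prop:exist} gives an influential neutral equilibrium. Suppose then that $\theta\lo^l\ge1$.

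At the rule $(1/\theta,0)$ only the high type reports $0$. So $G>0$ and $\Psi=r(1,1)+r(1,0)-2<0$. Let $\ell_1:=5/(1-p)$, which is less than $(1-\delta)/\delta$. At the rule $(\ell_1,0)$ we have $\theta b_h\le\kappa$, and Markov's inequality gives $\theta b_l\ge a_l\ge1-1/\ell_1$. Since $\kappa+1/\ell_1<1$,
\[
\frac{b_h}{b_l}\le\frac\kappa{1-1/\ell_1}\le\kappa+\frac1{\ell_1}<1 .
\]
Therefore
\[
p\,\theta\ell_1\Big(1-\frac{b_h}B\Big)\ge p\,\ell_1(1-p)\Big(1-\frac{b_h}{b_l}\Big)\ge p\Big(\frac{21}4-4p\Big)>1,
\]
where the last inequality holds for all $p\in[\frac14,1]$. So \eqref{eq:IC} fails at this rule.

By Lemma~\ref{lem:ascent}, there is a screening equilibrium with cutoff in $[1/\theta,\ell_1]$. It has $\theta b_h/a_h\le\theta\delta/(1-\delta)\le\kappa$. If it were not influential, Lemma~\ref{lem:key} and \eqref{eq:phi} would give $p<\kappa+\frac14=p$. \qed

\end{document}
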